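\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\disc{\operatorname{disc}}
\renewcommand\ss{\mathfrak{S}_6}
\newcommand\A{\mathfrak{A}_3}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}

\begin{document}
\title{Birational classification of the $\mathfrak{S}_6$-symmetric quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quartic threefolds $X_t:\ \sum x_i=t\sum x_i^4-(\sum x_i^2)^2=0$ in $\P^5$, with $t\neq 0,2,4,6,\frac{10}{7}$, are known to be irrational. We prove that no two of them are birational. In contrast, two of them, $X_s$ and $X_t$, are stably birational as soon as $5st=2(s+t)+28$, and all of them have unirational parametrizations of coprime degrees.
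\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. The group $\ss$ acts on the hyperplane $V\subset\C^6$ of equation $\sum x_i=0$, and preserves each of the quartics
\[X_t:\ t\sum x_i^4-\Big(\sum x_i^2\Big)^2=0\ ,\qquad t\in\P^1\ ,\]
of $\P(V)$. Put $\Sigma=\{0,2,4,6,\frac{10}{7}\}$. Beauville proved that $X_t$ is irrational for $t\notin\Sigma$ \cite{B}. The set $\Sigma$ cannot be made smaller: $X_0$ is a double quadric, $X_2$ and $X_4$ are classically known to be rational, and $X_6$ and $X_{10/7}$ are rational by \cite{CS}. Cheltsov, Kuznetsov and Shramov then showed that $X_t$ is unirational, and birational to a conic bundle over the quintic del Pezzo surface \cite{CKS}. (The parameter in \cite{CS} and \cite{CKS} is our $1/t$.)

We compare the $X_t$ with one another, and not only with $\P^3$:

\begin{thm*}
Let $s,t\in\P^1\smallsetminus\Sigma$.

$\mathrm{a)}$ $X_s$ and $X_t$ are birational if and only if $s=t$.

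$\mathrm{b)}$ If $s=\dfrac{2t+28}{5t-2}$, then $X_s\times\P^6$ and $X_t\times\P^6$ are birational.

$\mathrm{c)}$ There are dominant rational maps $\P^3\dashrightarrow X_t$ of degree $2$, and of degree dividing $27$. Therefore the desingularizations of $X_t$ admit a Chow decomposition of the diagonal.
\end{thm*}

Part a) completes the birational classification of the pencil. Parts b) and c) concern its stable version. A very general quartic threefold is not stably birational to any other smooth quartic \cite{V2}. By b), whose involution fixes only $-2$ and $\frac{14}{5}$, the corresponding statement is false in our pencil. By c), neither unramified cohomology nor the specialization of the decomposition of the diagonal \cite{V1} can prove that $X_t$ is stably irrational. The stable rationality of $X_t$ itself is not settled here, for any $t\notin\Sigma$.

For a) we start from the action of $\ss$ on the intermediate Jacobian found in \cite{B}, and identify the base of the pencil with the modular curve $X_0(6)$. This makes precise an observation of Markushevich, reported in \cite{CKS}, that the intermediate Jacobian is isogenous to the fifth power of an elliptic curve. Parts b) and c) come from quotients by automorphisms of order $3$, on models derived from one in \cite{CKS}. Such quotients were used in \cite{YYZ} to parametrize some cubic threefolds in odd degree. For b) we also use the rationality of torsors over Ch\^atelet surfaces, an idea from \cite{BCSS} and \cite{CSS}; see \cite{TZ} for its extension to quartic del Pezzo surfaces.

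\bigskip
\section{The period map}

For $t\notin\Sigma$ the singular locus of $X_t$ is a set $\mathcal N$ of $30$ nodes, independent of $t$ (\cite{vdG}, \S 4). Let $\tilde X_t$ be the blow-up of $X_t$ along $\mathcal N$, and $J_t$ its intermediate Jacobian, a principally polarized abelian variety (p.p.a.v.). We take three facts from \cite{B}:
\begin{itemize}
\item The $\ss$-module $T_0(J_t)$ is isomorphic to $V$. (A twist by the sign character would be harmless, since one can multiply the action of the odd permutations by $-1$.)
\item $J_t$ is not a Jacobian.
\item For $t=\frac{10}{7}$, resp.\ $t=6$, the quartic $X_t$ has $6$, resp.\ $10$, further nodes, forming the orbit of $(5,-1,-1,-1,-1,-1)$, resp.\ $(1,1,1,-1,-1,-1)$. In both cases blowing up all the nodes gives a threefold with $b_3=0$.
\end{itemize}

Let $R=V\cap\Z^6$ be the root lattice of type $A_5$, and $R^*$ its dual. For an elliptic curve $E$, we view $R\otimes E$ as the kernel of the sum map $E^6\to E$; it contains $E[6]$, embedded diagonally. Lemma 1 is essentially known (see \cite{CGR}), but we will need its proof.

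\begin{lem}
Let $A$ be a p.p.a.v.\ with an action of $\ss$ such that $T_0(A)\cong V$. Then $A=(R\otimes E)/C$, where the elliptic curve $E$ and the cyclic subgroup $C\subset E$ of order $6$ are canonically attached to $A$ and the action.
\end{lem}

\pr Put $\Lambda=H_1(A,\Z)$. Since $R_\Q$ is absolutely irreducible, we have $\Lambda_\Q=R\otimes H$, where $H$ is a $\Q$-vector space of dimension $2$ with trivial action. The complex structure comes from one on $H_{\mathbb R}$, and the polarization is the tensor product of the scalar product of $R$ with an alternating form $\omega$ on $H$.

The lattice $M=\{m\in H\mid \alpha\otimes m\in\Lambda\}$ is the same for all roots $\alpha$. The reflection $s_\alpha$ satisfies $\lambda-s_\alpha\lambda=\alpha\otimes(\alpha\cdot\lambda)$, so $\alpha\cdot\lambda\in M$ for $\lambda\in\Lambda$. Thus
\[R\otimes M\subset\Lambda\subset R^*\otimes M\ ,\quad\text{and by duality}\quad R\otimes M^*\subset\Lambda\subset R^*\otimes M^*\ ,\]
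where $M^*$ is the dual of $M$ for $\omega$. This gives $M^*\subset M$ by the definition of $M$, and $M\subset M^*$ because there are roots with scalar product $1$. Hence $R\otimes M$ has index $36$ in its dual, and index $6$ in $\Lambda$. We take $E=H_{\mathbb R}/M$ and $C=\Lambda/(R\otimes M)\subset (R^*/R)\otimes M=E[6]$.\qed

\begin{lem}
Up to isomorphism, the pair $(E,C)$ depends only on the p.p.a.v.\ $A$.
\end{lem}

\pr Two actions give two subgroups $W,W'$ of the finite group $\Aut(A)\subset GL(T_0A)$, both reflection groups of type $A_5$. An automorphism of $\ss$ preserving the transpositions is inner, so it is enough to show that $W$ and $W'$ are conjugate in the group $G$ they generate.

The reflection group $G$ is irreducible of rank $5$. It is primitive, because $\ss$ cannot permute five lines transitively. By \cite{ST}, either $G=W$ and we are done, or $G=\{\pm1\}\times G_0$ with $G_0\cong PSp_4(\mathbb F_3)$. In the latter case $W$ and $W'$ project injectively to $G_0$. The conjugacy classes of maximal subgroups of $G_0$ have orders $960$, $720$, $648$, $648$, $576$ \cite{At}, so all its subgroups of order $720$ are conjugate. We may therefore assume $\pm W=\pm W'$. No element of $-W$ is a reflection, since the character of $V$ is $\geq -1$. Hence $W'=W$.\qed

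\medskip
Let $(E_t,C_t)$ be the pair attached to $J_t$. Recall that $X_0(6)$ has a coordinate $h$ for which
\begin{equation}\label{j}
j=\frac{(h+6)^3(h^3+18h^2+84h+24)^3}{h\,(h+9)^2(h+8)^3}
\end{equation}
(see for instance \cite{M}). Its cusps $h=0,-9,-8,\infty$ have widths $1,2,3,6$.

\begin{prop}
The map $t\mapsto(E_t,C_t)$ extends to an isomorphism $\P^1\to X_0(6)$, given by $h=\dfrac{10-7t}{t-2}$.
\end{prop}

\pr The map is holomorphic on $\P^1\smallsetminus\Sigma$ and omits the four cusps. By Picard's theorem it extends to a morphism $\varphi:\P^1\to X_0(6)$.

Let $t_0=\frac{10}{7}$ or $6$. Let $p_i\in R$ represent the extra nodes of $X_{t_0}$, normalized as above, and let $\delta_i\in H_3(\tilde X_t,\Q)=R\otimes H$ be the vanishing cycles. They are permuted transitively up to sign by $\ss$, and they are nonzero because $b_3$ drops at $t_0$. The stabilizer of the $i$-th node preserves only one line in $V$, namely $\C p_i$. Hence $\delta_i=\pm p_i\otimes m$ for some nonzero $m\in H$. By Schur's lemma $\sum_i(x\cdot p_i)p_i=cx$ for $x\in V$, where $c=\frac15\sum p_i\cdot p_i$ equals $36$ for $t_0=\frac{10}7$ and $12$ for $t_0=6$. The extra nodes are not in the base locus of the pencil, so by the Picard--Lefschetz formula the monodromy around $t_0$ acts on $H$ by
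\[x\mapsto x\pm c\,\omega(x,m)\,m\ .\]
Therefore $j(E_t)$ has a pole at $t_0$, whose order is $c$ times the square of a rational number. In particular $\varphi$ has degree $d\geq1$.

The inverse image of the four cusps lies in $\Sigma$, which has five elements. The Riemann--Hurwitz formula gives $2d-2\geq 4d-5$, so $d=1$.

The orders of the poles are now the widths, and these are distinct modulo squares. Thus $h(\frac{10}{7})=0$ and $h(6)=-8$. According as the pole of $h$ is $0$, $2$ or $4$, the solution of $h(t)=-9$ is $10$, $4$ or $\frac{62}{11}$. This solution belongs to $\Sigma$, so the pole is $2$.\qed

\bigskip
\section{Quotients of order 3}

We fix $t\notin\Sigma$, and choose $k$ with $k+k^{-1}=\frac{4}{t-2}$; then $k\neq0,\pm1$. We put $\kappa=\frac{1-k}{3}$ and $\rho=e^{2\pi i/3}$, and denote by $\sigma_1,\sigma_2,\sigma_3$ the elementary symmetric functions of three variables. The next lemma is a form of a construction of \cite{CKS}, \S 2.1.

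\begin{lem}
$X_t$ is birational to the threefold $Z\subset\P^5$ defined, in coordinates $y=(y_1,y_2,y_3)$, $z=(z_1,z_2,z_3)$, by
\begin{equation}\label{Z}
y_1y_2y_3=z_1z_2z_3\ ,\qquad \sigma_2(y)-k\,\sigma_2(z)=\kappa\,\big(\sigma_1(y)^2-\sigma_1(y)\sigma_1(z)+\sigma_1(z)^2\big)\ .
\end{equation}
\end{lem}

\pr Write $y_i=a+y_i'$ and $z_i=b+z_i'$, with $\sum y'_i=\sum z'_i=0$. Put $w=b-a$, $\sigma_2(y')=-3p$, $\sigma_2(z')=-3p'$, and
\[x=(y_1'+w,\,y_2'+w,\,y_3'+w,\,z_1'-w,\,z_2'-w,\,z_3'-w)\in V\ .\]
With $N=w^2+p+p'$ and $D=(a+b)w+p-p'$, one finds by expanding
\[\sum x_i^2=6N\ ,\qquad \sum x_i^4=12w\,(y_1y_2y_3-z_1z_2z_3)+9D^2+9N^2\ .\]
The second equation in \eqref{Z} reads $D=\tau N$, where $\tau=\frac{k-1}{k+1}$ satisfies $\tau^2+1=\frac4t$. When $w\neq0$ it determines $a+b$ in terms of $x$, and the first equation then becomes that of $X_t$. Finally $Z$ has no component in the hyperplane $w=0$: there the second equation is the irreducible quadric $p=kp'$, which does not divide the first.\qed

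\medskip
The group $\mathfrak S_3\times\mathfrak S_3$ acts on $Z$. Let $\Delta$ be the diagonal subgroup of $\A\times\A$.

\begin{lem}
There is a dominant rational map $\P^3\dashrightarrow Z$ of degree $2$, and $Z/\Delta$ is rational.
\end{lem}

\pr Being unirational \cite{CKS} and irrational, $Z$ is not birational to the product of a surface with $\P^1$. The formulas
\[y=(\xi_2\eta_3,\,\xi_3\eta_1,\,\xi_1\eta_2)\ ,\qquad z=(\xi_3\eta_2,\,\xi_1\eta_3,\,\xi_2\eta_1)\]
identify the open torus of $\P^2\times\P^2$ with that of the cubic $y_1y_2y_3=z_1z_2z_3$. The quadric in \eqref{Z} becomes a form $F(\xi,\eta)$ of bidegree $(2,2)$. Since the quadric contains all the monomials $y_i^2$ and $z_i^2$, no coordinate divides $F$. So $F$ is irreducible, and $\{F=0\}$ is birational to $Z$.

The first projection makes $\{F=0\}$ a conic bundle over $\P^2$, with smooth generic fibre by our initial remark. The divisor $\eta_3=0$ is a bisection. It is birational to the quadric surface $Z\cap\{y_1=z_2=0\}$, which has rank $\geq3$ and is thus rational. Base change to this bisection gives the map of degree $2$.

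The group $\Delta$ acts by cyclic permutation of the $\xi_i$ and of the $\eta_i$. The form $F$ is invariant, and vanishes at the fixed point $\xi=\eta=(1,1,1)$. Diagonalize the action, and let $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ be the resulting affine coordinates centered at this point, so that a generator multiplies $\alpha_i$ and $\beta_i$ by $\rho^i$. Give $\alpha_i$ and $\beta_i$ the weight $i$. The weight of each monomial of $F$ is positive, divisible by $3$ and at most $8$, so $F=F_3+F_6$. Both terms are nonzero, again by the initial remark. If we put $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(r,r^2a,rb,r^2c)$, the equation becomes
\[F_3(1,a,b,c)+r^3F_6(1,a,b,c)=0\ .\]
The field of invariants is therefore $\C(a,b,c)$.\qed

\begin{lem}
Let $Y\subset\P^4$ be an irreducible cubic with a point $n$ of multiplicity $2$, and let $o\in\P^4\smallsetminus Y$. Assume that the Galois closure $X\to\P^3$ of the projection of $Y$ from $o$ has group $\mathfrak S_3$. Then there is a dominant rational map $X/\A\dashrightarrow X$ of degree $1$ or $3$.
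\end{lem}

\pr Let $K$ be the function field of the net of planes containing $o$ and $n$. The generic plane of the net cuts on $Y$ a cubic curve with a double point at $n$, which is $K$-rational. So $Y\to\P^3$ is birationally a map $\P^1_K\to\P^1_K$ of degree $3$, and $X$ corresponds to its Galois closure $\Gamma$, a double cover of the source.

Suppose that this map has four simple branch points. Then $\Gamma$ has genus $1$, and $\A$ acts freely, hence by translations. Let $H$ be a divisor of degree $2$ on $\Gamma$ defined over $K$. The morphism $\Gamma\to\operatorname{Pic}^1(\Gamma)=\Gamma$, $x\mapsto 3x-H$, has degree $9$ and is invariant under $\A$. It induces a morphism $\Gamma/\A\to\Gamma$ of degree $3$.

If there is exactly one point of total ramification, $\Gamma$ and $\Gamma/\A$ are conics related by a map of odd degree, so they are isomorphic. If there are two, both curves are isomorphic to $\P^1_{K'}$ for the same quadratic extension $K'$ of $K$.\qed

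\begin{prop}
There is a dominant rational map $Z/\Delta\dashrightarrow Z$ of degree dividing $27$.
\end{prop}

\pr Put $e=\sigma_1(y)$. By \eqref{Z}, the $y_i$ are the roots of the polynomial
\[T^3-eT^2+\big[k\sigma_2(z)+\kappa(e^2-e\sigma_1(z)+\sigma_1(z)^2)\big]\,T-z_1z_2z_3\ .\]
This is the equation of a cubic $Y\subset\P^4$, and $Z$ is the Galois closure of the projection $(T,e,z)\mapsto(e,z)$. The point $n$ given by $T=0$, $e=-\rho$, $z=(0,0,1)$ has multiplicity $2$ on $Y$. Lemma 5 gives a map $Z/(\A\times1)\dashrightarrow Z$ of degree $1$ or $3$. Exchanging $y$ with $z$ and $k$ with $k^{-1}$, we also get such a map $Z/(1\times\A)\dashrightarrow Z$.

Now write $z_i=b+\rho^ip+\rho^{-i}q$, so that
\[\sigma_1(z)=3b\ ,\qquad\sigma_2(z)=3(b^2-pq)\ ,\qquad z_1z_2z_3=b^3-3bpq+p^3+q^3\ .\]
The quotient by $1\times\A$ is given by $(p,q)\mapsto(p',q')=(p^2/q,\,q^2/p)$. Since $pq=p'q'$ and $p^3+q^3=p'q'(p'+q')$, the image of $Y$ is again a cubic, monic in $T$. It has a point of multiplicity $2$, because the quotient map is \'etale at $n$. The corresponding Galois closure is $Z/(1\times\A)$, so Lemma 5 gives the middle arrow in
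\[Z/\Delta\longrightarrow Z/(\A\times\A)\dashrightarrow Z/(1\times\A)\dashrightarrow Z\ .\]
Each of the three arrows has degree $1$ or $3$.\qed

\bigskip
\section{Two Ch\^atelet surfaces}

In this section we assume that $k$ is transcendental over $\Q$. We put $K=\C(\mu)$. By Tsen's theorem the Brauer groups of $K$ and of its finite extensions vanish. Consequently a class in $\Br K(X)$ is determined by its residues on $\P^1_K$.

Let $a\in K^*$, let $x_1\neq x_2$ be in $K$, and let $Q\in K[X]$ be irreducible of degree $2$. The \emph{Ch\^atelet surface} $S(a;x_1,x_2,Q)$ is the conic bundle over $\P^1_K$ whose generic fibre has class $\big(a,(X-x_1)(X-x_2)Q(X)\big)$. Its residues are equal to $a$ at $x_1$, $x_2$ and $Q=0$, and trivial elsewhere. The element
\[I=\frac{(x_1-x_2)^2\,\disc Q}{Q(x_1)\,Q(x_2)}\]
is a projective invariant of these points. If we move $x_1,x_2$ to $0,\infty$ and write $Q=X^2+pX+q$, we have $I+4=p^2/q$. Hence, when $I\neq-4$, \emph{the surface is determined birationally by $I$ and the class of $a$ modulo squares}.

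We will use the notation
\[m=(k-1)\mu+k^2\ ,\qquad m'=4(k^2+k+1)-3m\ ,\qquad \gamma=(1-k)\mu^2+(1+3k-k^2)\mu+3k^2\ .\]

\begin{lem}
The function field of $X_t$ is that of a Ch\^atelet surface over $K$ with
\begin{equation}\label{aI}
a=(\mu+1)\,m\,\gamma\ ,\qquad I=\frac{m^3m'}{\mu(\mu+k+1)\gamma^2}\ \cdot
\end{equation}
\end{lem}

\pr Put $y_1=\ell z_1$ in \eqref{Z}. Then $Z$ becomes the base locus $B\subset\P^4_{\C(\ell)}$ of the pencil of quadrics
\[q_\mu=\sigma_2(y)-k\sigma_2(z)-\kappa\big(\sigma_1(y)^2-\sigma_1(y)\sigma_1(z)+\sigma_1(z)^2\big)+\mu\,(y_2y_3-z_2z_3/\ell)\ .\]
To diagonalize it, put $y_\pm=y_2\pm y_3$, $z_\pm=z_2\pm z_3$, $N=\ell^2-\ell+1$, and
\[3L=\big((2k+1)\ell+1-k\big)y_+-\big((k-1)\ell+k+2\big)z_+\ ,\qquad G=\big((k+1)\ell-k\big)^2-mN\ .\]
Completing the square in $z_1$ gives
\begin{gather*}
4q_\mu=-(\mu+1)y_-^2+(k+\mu/\ell)z_-^2-4\kappa N\Big(z_1-\frac{L}{2\kappa N}\Big)^2+b(y_+,z_+)\ ,\\
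b=(\mu+1)y_+^2-(k+\mu/\ell)z_+^2-4\kappa(y_+^2-y_+z_++z_+^2)+\frac{L^2}{\kappa N}\ \cdot
\end{gather*}
The vectors $(1,\ell)$ and $(1,1)$ are orthogonal for $b$, and
\[b(1,\ell)=(1-\ell)(\mu+k+\ell)\ ,\qquad b(1,1)=\frac{(\ell-1)\,G}{(1-k)\,\ell N}\ \cdot\]
So the pencil has five distinct singular members, $B$ is smooth, and over $K(\ell)$
\begin{equation}\label{diag}
q_\mu\cong\big\langle\,\mu+1,\ \ell(\mu+k\ell),\ (\ell-1)(\mu+k+\ell),\ \ell(\ell-1)NG,\ N\,\big\rangle\ .
\end{equation}

Since $\C(\ell)$ is a $C_1$ field, $B$ has a rational point $o$. The line joining $o$ to a general point of $B$ lies on exactly one quadric of the pencil. This identifies $B$ birationally with the bundle, over the $\mu$-line, of the conics of lines through $o$ in these quadrics. Thus $\C(X_t)$ is the function field of a conic over $K(\ell)$, whose class $\alpha$ is that of the even Clifford algebra of $q_\mu$.

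We compute the residues of $\alpha$ on the $\ell$-line over $K$. At a closed point, sort the entries of \eqref{diag} by the parity of their valuation. One of the two groups has an even number of entries, and the residue is the product of their leading coefficients, modulo squares. At $\ell=\infty$ all the valuations are even. At the roots of $N$ the product lies in $\C^*$. At $\ell=0$ and $\ell=1$ it is a square, because $G(0)=(1-k)\mu$ and $G(1)=(1-k)(\mu+k+1)$. There remain the points $\ell_1=-\mu/k$ and $\ell_2=-\mu-k$, and the point $G=0$, which has degree $2$ since $\disc G=mm'$. We have $\ell_1-\ell_2=m/k$, and
\begin{equation}\label{G}
(\mu+k)\,G=(1-k)(\mu+k\ell)(\mu+k+\ell)+\gamma\,\ell(\ell-1)\ .
\end{equation}
Hence $G(\ell_1)=\mu\gamma/k^2$ and $G(\ell_2)=(\mu+k+1)\gamma$. The residues at $\ell_1$ and $\ell_2$ are
\[(\mu+1)(\mu+k+\ell_1)\,\ell_1\,G(\ell_1)\qquad\text{and}\qquad(\mu+1)(\mu+k\ell_2)(\ell_2-1)\,G(\ell_2)\ ,\]
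and both equal $a$ modulo squares. The residue at $G=0$ is
\[(\mu+1)\cdot N\cdot\ell(\ell-1)(\mu+k\ell)(\mu+k+\ell)\ .\]
Modulo squares the second factor is $m$, by the definition of $G$, and the third is $\gamma$, by \eqref{G}. So this residue is also $a$, and our conic defines the surface $S(a;\ell_1,\ell_2,G)$. The values above give the formula for $I$.\qed

\medskip
The same surface has a model with a symmetry of order $3$. Define $u,v,g\in K$ by
\[1-u=\frac{\mu+1}{1-k}\ ,\qquad 1-v=\frac{(k-1)(\mu+1)}{3k}\ ,\qquad g=1+3uv\ .\]
Then $(u,v)$ is the generic point of the line
\begin{equation}\label{line}
\frac{1-u}{1-v}=\frac{-3k}{(k-1)^2}=\frac{3(t-2)}{2(t-4)}\ ,
\end{equation}
and we have
\begin{equation}\label{uv}
g=\frac{\gamma}{k(k-1)}\ ,\quad \frac{g-4u}{1-u}=\frac mk\ ,\quad \frac{g-4v}{1-v}=\frac{m'}{(k-1)^2}\ ,\quad g-3u=-\frac{\mu(\mu+k+1)}{k}\ \cdot
\end{equation}
Let $S_{u,v}$ be the cubic surface over $K$ defined, in homogeneous coordinates $w_1,w_2,w_3,h,h'$, by
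\[w_1+w_2+w_3=3(uh+vh')\ ,\qquad w_1w_2w_3=h\,C_{u,v}(h,h')\ ,\]
where $C_{u,v}(h,h')=u^3h^2+(3u^2v+3u-g)hh'+(g-3v)h'^2$.

\begin{lem}
$S_{u,v}$ is birational over $K$ to the Ch\^atelet surface of Lemma $6$. There are dominant rational maps $S_{u,v}\dashrightarrow S_{v,u}$ and $S_{v,u}\dashrightarrow S_{u,v}$ of degree $3$, defined over $K$.
\end{lem}

\pr Write $C=C_{u,v}$; its discriminant is $\delta=(1-u)^2g(g-4u)$. The plane $w_1=Xh$ cuts on $S_{u,v}$, besides a fixed line, the conic
\[X(w_2-w_3)^2=X\big((3u-X)h+3vh'\big)^2-4C(h,h')\ .\]
Put $c=C(3v,X-3u)$ and $P=\delta+Xc$. The binary form on the right has discriminant $16P$ and represents $-4c$. So the class of the conic is
\[(P,-Xc)=(P,\delta-P)=(\delta,PXc)=(\delta,XP)\ .\]
Here we used the identity $(x,y)=(x+y,-xy)$, and the fact that $c/u^3$ is a norm from $K(X,\sqrt\delta)$, so that $(\delta,c)\in\Br K=0$. By expanding one finds
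\begin{gather*}
P=(X+g-4u)\,Q\ ,\qquad Q=(g-3v)X^2+(3g-2ug-4)X+(1-u)^2g\ ,\\
\disc Q=-3(g-4u)(g-4v)\ ,\qquad Q(4u-g)=3(1-u)(1-v)\,g\,(g-3u)\ .
\end{gather*}
Hence $S_{u,v}$ is birational to $S\big(g(g-4u);\,0,\,4u-g,\,Q\big)$, whose invariant is
\[I=-\frac{(g-4u)^3(g-4v)}{(1-u)^3(1-v)\,g^2(g-3u)}\ \cdot\]
By \eqref{uv}, this invariant and the square class of $g(g-4u)$ agree with \eqref{aI}. This proves the first assertion.

Put $e=uh+vh'$, and note that
\[h\,C_{u,v}(h,h')+h'\,C_{v,u}(h',h)=e^3\ .\]
On $S_{u,v}$ write $w_i=e+\rho^ip+\rho^{-i}q$, so that $w_1w_2w_3=e^3+p^3+q^3-3epq$. The three quantities
\[\frac{p^2}{q}\ ,\qquad \frac{q^2}{p}\ ,\qquad 3e-\frac{p^2}{q}-\frac{q^2}{p}\]
have sum $3e$ and product $e^3-w_1w_2w_3=h'C_{v,u}(h',h)$. Together with $(h',h)$, they identify $S_{v,u}$ birationally with the quotient of $S_{u,v}$ by the cyclic permutations of the $w_i$. The second map is obtained by exchanging $u$ and $v$.\qed

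\begin{prop}
$S_{u,v}\times\P^6$ and $S_{v,u}\times\P^6$ are birational over $K$.
\end{prop}

\pr Put $a=g(g-4u)$ and $a'=g(g-4v)$. By \eqref{uv} none of $a$, $a'$, $aa'$ is a square. Let $K'=K(\sqrt{aa'})$ and $L=K(\sqrt a,\sqrt{a'})$. By the proof of Lemma 7, our surfaces are birational to
\[S:\ \Nm_{K(\sqrt a)/K}(\eta)=X(X-\theta)(X-\bar\theta)\ ,\qquad S':\ \Nm_{K(\sqrt{a'})/K}(\eta')=X'(X'-\theta')(X'-\bar\theta')\ ,\]
where $\theta,\theta'\in K'\smallsetminus K$ and the bar is the conjugation of $K'/K$. We have maps $f:S\dashrightarrow S'$ and $f':S'\dashrightarrow S$ of odd degree.

Since $\Br K'=0$, the unramified Brauer group of $S_{K'}$ is $(\Z/2)^2$, with basis $\beta=(a,X-\theta)$ and its conjugate $\bar\beta$ (\cite{Sk}, \S 7.1). The same holds for $S'$, with $\beta'=(a,X'-\theta')$. The maps $f^*$ and $f'^*$ between these groups are injective because the degrees are odd, and they commute with conjugation. Exchanging $\theta'$ and $\bar\theta'$ if necessary, we may assume $f^*\beta'=\beta$. Then $f'^*\beta$ is $\beta'$ or $\bar\beta'$. In the second case we replace $f'$ by $f'\circ f\circ f'$. So we may also assume $f'^*\beta=\beta'$.

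Let $W$ be the $K$-variety defined over a dense open subset of $S\times S'$ by
\[\Nm_{L/K'}(\zeta)=(X-\theta)(X'-\theta')\ .\]
It is a torsor under a $2$-dimensional torus, hence integral. By symmetry it suffices to prove that $W\times\mathbb A^2$ is birational to $S'\times\mathbb A^6$.

Let $W_F$ be the generic fibre of $W\to S'$, where $F=K(S')$. Because $f'^*\beta=\beta'$, it has an $F$-point above the point $f'\in S(F)$. Put $\lambda=X'-\theta'$ and $\eta=\eta_0\Nm_{L/K(\sqrt a)}(\zeta)$. The equation of $S$ becomes $X=\lambda\bar\lambda\Nm(\eta_0)$. Eliminating $X$ and homogenizing with a new variable $\eta_1\in F(\sqrt a)$, we find that $W_F\times\mathbb A^2$ is birational to the integral cone
\[\Nm_{L/K'}(\zeta)=\lambda\big(\lambda\bar\lambda\Nm(\eta_0)-\theta\Nm(\eta_1)\big)\ .\]
In a basis of $K'$ over $K$ this equation becomes $h_1=h_2=0$, where $h_1,h_2$ are hermitian forms on the $4$-dimensional $F(\sqrt a)$-vector space of triples $(\zeta,\eta_0,\eta_1)$.

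The cone has an $F$-point $x_0$ with $\zeta\neq0$. The differentials of $h_1$ and $h_2$ with respect to $\zeta$ are independent there, so the semilinear forms $h_i(x_0,\cdot)$ are independent over $F$. They vanish on $x_0$. Write a vector as $cx_0+x$, with $c\in F(\sqrt a)$ and $x$ in a fixed complement of $F(\sqrt a)x_0$. The equations become
\[\operatorname{Tr}\big(c\,h_i(x_0,x)\big)+h_i(x,x)=0\qquad(i=1,2)\ .\]
The two forms $h_i(x_0,\cdot)$ are either independent over $F(\sqrt a)$, or proportional with a ratio outside $F$. In both cases their values at a general $x$ form a basis of $F(\sqrt a)$ over $F$, and the equations then have a unique solution $c$. So the cone is birational to the space of the $x$, which is $\mathbb A^6_F$.\qed

\bigskip
\section{Proof of the theorem}

a) The p.p.a.v.\ $J_t$ is indecomposable. Indeed $\ss$ permutes its indecomposable factors transitively, since $V$ is irreducible. Their number thus divides $5$, and $\ss$ has no subgroup of index $5$.

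Suppose that $X_s$ and $X_t$ are birational. By \cite{CG}, \S 3, the p.p.a.v.\ $J_s$ and $J_t$ become isomorphic after multiplying each by a product of Jacobians. The decomposition into indecomposable factors is unique, and neither $J_s$ nor $J_t$ is a Jacobian, so $J_s\cong J_t$. Lemma 2 gives $(E_s,C_s)\cong(E_t,C_t)$, and Proposition 1 gives $s=t$.

\smallskip
b) The relation between $s$ and $t$ can be written
\[\frac{3(s-2)}{2(s-4)}\cdot\frac{3(t-2)}{2(t-4)}=1\ .\]
It says that the exchange of $u$ and $v$ maps the line \eqref{line} of parameter $t$ to that of parameter $s$. If $t$ is transcendental, Lemmas 6 and 7 therefore give $\C(X_t)\cong K(S_{u,v})$ and $\C(X_s)\cong K(S_{v,u})$, and the result follows from Proposition 3.

The varieties $\tilde X_t\times\P^6$ and $\tilde X_s\times\P^6$ form two smooth projective families, defined over $\Q$, over the curve of those $t$ for which $s,t\notin\Sigma$. By the transcendental case, their generic fibres become birational over a finite cover of this curve. In smooth proper families over a smooth curve in characteristic $0$, birationality of the generic fibres implies that of all the fibres (\cite{KT}, Theorem 1). This gives b) in general.

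\smallskip
c) The two parametrizations are provided by Lemmas 3 and 4 and Proposition 2. For every field $F\supset\C$, the group of zero-cycles of degree $0$ on $(\tilde X_t)_F$ modulo rational equivalence is killed by the degree of any dominant rational map $\P^3\dashrightarrow X_t$. It is therefore zero. Taking $F=\C(X_t)$ gives the decomposition of the diagonal.\qed

\bigskip
\end{document}
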